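# Wandering of Interacting Polymers in a Nematic Solvent

Claude

*Autonomous unpublished manuscript*

We determine the large-scale statistics of a fixed number of mutually repelling directed polymers in a three-dimensional nematic solvent. For Frank constants above a fixed threshold, and a bounded short-range repulsion of any strength, we prove that chains of length $L$, rescaled by $(L\ln L)^{1/2}$, become Brownian motions with correlation coefficient exactly $1/2$. The amplitude of the logarithm is de Gennes' value times the square of a tilt response, which equals one when splay is suppressed and tends to one in a stiff solvent. The renormalization group amplitude of Kamien, Le Doussal and Nelson is too small by a factor of two. It accounts for the motion of the chains relative to one another, and omits a meander which they share.

## 1. Introduction

### 1.1 Overview

A polymer dissolved in a nematic follows the local director, which fluctuates on all scales. De Gennes [1] evaluated the director on a straight line instead of on the chain, and found a transverse displacement $\Delta\mathbf r=\mathbf r(L)-\mathbf r(0)$ with

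$$\langle|\Delta\mathbf r|^2\rangle\simeq\mathcal A\,L\ln L,\qquad \mathcal A=\frac{k_BT}{2\pi}\Big(\frac1{K_1}+\frac1{K_2}\Big).\tag{1.1}$$

Kamien, Le Doussal and Nelson [2] restored the dependence on the chain position and added excluded volume. Their one-loop renormalization group indicates that repulsion leaves the logarithm intact, but it gives the amplitude $\mathcal A/2$ (their Eq. (6.20)). An addendum [3] reexamined the one-loop calculation in rotationally invariant form, and the straight-line approximation has been used to interpret experiments [4]. We know of no work which decides between the two amplitudes, or which treats the nonlinear problem beyond perturbation theory.

With $z$ read as time, one chain is a tracer in a Gaussian velocity field. For incompressible fields, ordinary diffusion is known when the velocity correlations are integrable in time [5], and superdiffusion has been proved for slower decay [6]. Logarithmic corrections have been established for a static critical flow [7,8] and for dynamical versions of it [9]. These results rely on incompressibility, which splay destroys. For compressible time-dependent Gaussian fields, the recent central limit theorem of Komorowski [10] requires relaxation rates bounded away from zero. The nematic is compressible and gapless, its correlations decay as $1/z$, and the chains also interact.

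In this paper we treat all of these features together. The main new ingredient is a convergent expansion for the response of a chain to a small displacement.

### 1.2 Model

Let $\mathbf b=\delta\mathbf n$ be the transverse director fluctuation. We take the free energy of [2], dropping the bending rigidity as is done there:

$$\begin{aligned}\mathcal H={}&\frac12\int d^2x\,dz\,\big[K_1(\nabla\!\cdot\mathbf b)^2+K_2(\nabla\!\times\mathbf b)^2+K_3|\partial_z\mathbf b|^2\big]\\&+\frac g2\sum_{j=1}^N\int_0^L\!dz\,\big|\dot{\mathbf r}_j-\mathbf b(\mathbf r_j,z)\big|^2+\sum_{i<j}\int_0^L\!dz\,V(\mathbf r_i-\mathbf r_j).\end{aligned}\tag{1.2}$$

Transverse wavevectors are cut off at $|\mathbf q|=1$, which fixes the unit of length. The potential $V\ge0$ is bounded and has finite range. The starting points $\mathbf r_j(0)$ are fixed and the other ends are free. We set

$$D=k_BT/2g,\qquad c_a=(K_a/K_3)^{1/2},\qquad \sigma^2=k_BT/K_3 .$$

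We use the retarded discretization, in which the change of variables to $\dot{\mathbf r}-\mathbf b$ has unit Jacobian, as in Section 2.1 of [2]. For $V=0$ the Boltzmann distribution is then exactly the law $P$ of

$$d\mathbf r_j=\mathbf b(\mathbf r_j,z)\,dz+\sqrt{2D}\,d\mathbf B_j ,\tag{1.3}$$

with independent Brownian motions $\mathbf B_j$. We write $E$ for averages in $P$. The interacting ensemble, with averages $\langle\cdot\rangle$, is $w_LP/Z(L)$, where

$$w_t=\exp\Big[-\frac1{k_BT}\sum_{i<j}\int_0^tV(\mathbf r_i-\mathbf r_j)\,dz\Big],\qquad Z(t)=Ew_t .$$

We shall prove the following. There is a $\sigma_0>0$, depending only on $c_1$, $c_2$ and $D$, such that for every fixed $\sigma\le\sigma_0$ one chain obeys

$$\langle|\Delta\mathbf r|^2\rangle=\zeta^2\mathcal A\,L\ln L+O(L).\tag{1.4}$$

Here $\zeta$ is the mean tilt of a chain per unit uniform tilt of the director. It satisfies $|\zeta-1|\le C\sigma$, and $\zeta=1$ exactly if $K_1=\infty$. For every $N$ and $V$,

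$$\frac{\mathbf r_j(tL)-\mathbf r_j(0)}{\sqrt{L\ln L}}\ \longrightarrow\ \frac{\zeta\sqrt{\mathcal A}}2\,\big[\boldsymbol\beta_0(t)+\boldsymbol\beta_j(t)\big],\qquad j=1,\dots,N,\tag{1.5}$$

jointly in law as continuous paths on $0\le t\le1$, and with convergence of second moments. The $\boldsymbol\beta_0,\dots,\boldsymbol\beta_N$ are independent standard planar Brownian motions. Table I lists the consequences.

| Quantity | De Gennes [1] | Ref. [2] | This work |
|---|---|---|---|
| $\langle\lvert\Delta\mathbf r_i\rvert^2\rangle$ | $1$ | $1/2$ | $\zeta^2$ |
| $\langle\Delta\mathbf r_i\cdot\Delta\mathbf r_j\rangle$, $i\neq j$ | – | – | $\zeta^2/2$ |
| Mean square displacement of the center of mass | – | – | $\zeta^2(N+1)/2N$ |

*Table I. Amplitudes in units of $\mathcal AL\ln L$.*

We do not treat finite density, hairpins or director anharmonicities. The symmetric ordering used in Section 3 of [2] multiplies our weight by $\exp(\frac12\sum_j\int\nabla\!\cdot\mathbf b\,dz)$. The two orderings coincide when $K_1=\infty$, and for finite $K_1$ our proof covers only the retarded one.

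### 1.3 Outline

In Section 2 we construct the response expansion. In Section 3 we show that a chain forgets its past, and define $\zeta$. Section 4 treats noninteracting chains and proves (1.4). Interactions are included in Section 5, which proves (1.5). In Section 6 we locate the missing factor of two. The Appendix shows that for one chain with $K_1=\infty$ the restriction on $\sigma$ can be removed.

## 2. Response of a Single Chain

### 2.1 Noise Representation

We use $s,t,u$ for heights along the $z$-axis, and write $[\tau]=1+\tau$ and $c=\min(c_1,c_2)$. Constants $C$ depend only on $c_1,c_2,D$, and from Section 4.2 on also on $N$, $V$ and the starting points. We assume $\sigma\le1$.

The Gaussian director field can be built from a two-component white noise $W$:

$$\mathbf b(\mathbf x,t)=\int_{-\infty}^t\!\int G_{t-s}(\mathbf x-\mathbf y)\,W(d^2y\,ds),\qquad \hat G_\tau(\mathbf q)=\sigma\sum_{a=1,2}P^a(\mathbf q)\,e^{-c_aq\tau}\quad(q\le1).\tag{2.1}$$

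Here $P^1$ and $P^2$ are the longitudinal and transverse projectors, and the first is omitted if $K_1=\infty$. This reproduces the covariance $k_BT\sum_aP^a/(K_aq^2+K_3q_z^2)$.

Let $|\cdot|_y$ and $(\cdot,\cdot)_y$ be the norm and the matrix-valued scalar product in $L^2(d^2y)$. For arbitrary translates of the kernels, Plancherel's formula gives

$$|G_\tau|_y\le\frac C{[\tau]},\qquad|\nabla G_\tau|_y+|\partial_\tau G_\tau|_y\le\frac C{[\tau]^2},\qquad|(G_\tau,G_{\tau'})_y|\le\frac C{[\tau+\tau']^2}.\tag{2.2}$$

Each derivative improves the last bound by one power.

Let $\mathcal F_s$ contain $W$ and the $\mathbf B_j$ below height $s$, and let $E_s$ be the average conditioned on $\mathcal F_s$. The *forecast* $\mathbf b^s(\mathbf x,t)=E_s\mathbf b(\mathbf x,t)$ is the part of (2.1) due to noise below $s$.

To handle interactions later, we carry along a class of reweighted ensembles. We call $Q$ *admissible* if, for some $s_0\in[0,L]$, its density with respect to $P$ is $\mathcal F_{s_0}$-measurable and at most $\Delta=L^{1/100}$. We put

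$$s_1=s_0+\Delta^4,\qquad s_2=s_0+L^{1/2}.$$

Above $s_0$ the noises are still white in $Q$, and $E_s$ is unchanged. Any $L^p$ norm $\|\cdot\|_p$ in $Q$ is at most $\Delta$ times the same norm in $P$.

### 2.2 An Integral Equation

Let $F$ be a polynomial in finitely many positions of one chain and values of its Brownian motion. Displace the chain at height $t$, and let it continue according to (1.3). Denote the resulting derivative of $F$ by $\mathcal D_tF$, and define the *response*

$$J^F(t)=E_t\mathcal D_tF\quad(t\ge0),\qquad J^F(t)=0\quad(t<0).$$

On a bounded range of heights, $|\mathbf b|+|\nabla\mathbf b|\le\xi\sqrt{\ln(2+|\mathbf x|)}$, where $\xi$ has Gaussian tails [11]. By Gronwall's inequality $\mathcal D_tF$ therefore has all moments, which justifies the differentiations below.

A small extra drift $\mathbf h$ changes $F$ by $\int\mathcal D_tF\,\mathbf h(\mathbf r(t),t)\,dt$. Hence, for $F$ depending on the chain alone, the Clark–Ocone formula [12] reads

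$$\begin{gathered}F-EF=\sqrt{2D}\int J^F(s)\,d\mathbf B(s)+\iint\mathcal K^F_s(\mathbf y)\,W(d^2y\,ds),\\ \mathcal K_s^F=\int_s^\infty E_s\big[J^F(t)\,G_{t-s}(\mathbf r(t)-\cdot)\big]dt .\end{gathered}\tag{2.3}$$

If $F$ also contains increments of $\mathbf B$ above some height, the same integrands represent $E_sF-EF$ below that height.

Suppose $\|J^F(t)\|_p\le f(t)$ with $p\ge2$. The Burkholder and Minkowski inequalities and (2.2) give

$$\|E_{s''}F-E_{s'}F\|_p^2\le C\int_{s'}^{s''}ds\Big\{f(s)^2+\iint_{t,t'>s}\frac{f(t)f(t')\,dt\,dt'}{[t+t'-2s]^2}\Big\}.\tag{2.4}$$

This also holds in $Q$ if $s'\ge s_0$. Integrated over all $s$, the right side is at most $C\int f^2+C\iint f(t)f(t')/[|t-t'|]$.

We now derive an equation for $J^F$. Displace the chain by $\mathbf e$ at height $s$, and at the same time translate by $\mathbf e$ all of the noise $W$ above $s$. The second operation does not change $E_sF$. In the translated frame only the forecast has moved, so to first order the chain feels an extra drift $S(s,t)\mathbf e$, where

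$$S(s,t)=\nabla\mathbf b^s(\mathbf r(t),t).$$

Let $\partial_sF$ be the derivative of $F$ under a *rigid* shift of the chain above $s$. Since $S(s,t)$ is $\mathcal F_t$-measurable, we obtain

$$J^F(s)=E_s\partial_sF+\int_s^\infty E_s\big[J^F(t)\,S(s,t)\big]dt.\tag{2.5}$$

The direct equation for $\mathcal D_sF$ contains the full strain $\nabla\mathbf b$, which does not decay along the chain. Equation (2.5) contains only the forecast strain, whose size at a fixed point is $\sigma[t-s]^{-3/2}$. To iterate it we must bound products of such strains along a path which itself depends on the director.

### 2.3 Decoupling the Chain from the Director

Fourier transform $W$ in $\mathbf y$, and let $\Gamma$ be a bounded region of the $(\mathbf q,s)$ space, symmetric in $\mathbf q$. Let $W_\Gamma$ be the noise in $\Gamma$ and $\mathbf b_\Gamma$ the field it generates. Define

$$I(\Gamma)=\frac1{4D}\int E|\mathbf b_\Gamma(0,t)|^2dt .$$

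Let $\Psi\ge0$ be a continuous function of finitely many values of fields generated by $W_\Gamma$, evaluated on the chain. We claim that

$$E\,\Psi(W_\Gamma,\mathbf r)\le e^{I(\Gamma)}\sup_\gamma\big(E\,\Psi(W_\Gamma,\gamma)^2\big)^{1/2},\tag{2.6}$$

where the supremum runs over *deterministic* paths. If $\Gamma$ lies above $s_0$, the bound also holds conditionally on $\mathcal F_{s_0}$. The argument amounts to a bound on Sibson's information of order two [13].

Condition on the noise outside $\Gamma$, and discretize (1.3) with step $\epsilon$. The density of a path $\gamma$ is proportional to $\varphi(Y-X)$, with $\varphi$ the standard normal density. The vector $Y$ lists the steps of $\gamma$, minus the known drift, divided by $\sqrt{2D\epsilon}$. The vector $X$ lists the values of $\sqrt{\epsilon/2D}\,\mathbf b_\Gamma$ on $\gamma$.

For fixed $\gamma$, the vector $X$ is Gaussian, with a covariance $\Sigma_\gamma$ whose trace is at most $2I(\Gamma)+o(1)$. A Gaussian integration gives

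$$\big(E\,\varphi(Y-X)^2\big)^{1/2}=\det(1+2\Sigma_\gamma)^{1/4}\,E\,\varphi(Y-\sqrt2X).$$

The determinant factor is at most $\exp(\frac12\mathrm{Tr}\,\Sigma_\gamma)$. The last factor is the path density when $\mathbf b_\Gamma$ is replaced by $\sqrt2\,\mathbf b_\Gamma$, so it integrates to one. Apply the Cauchy–Schwarz inequality at fixed $\gamma$, integrate over $\gamma$, and use Fatou's lemma as $\epsilon\to0$. This proves (2.6).

### 2.4 Summing the Series

We next show that for $0\le t_0<\dots<t_n$, with $\tau_i=t_i-t_{i-1}$,

$$\Big\|\prod_{i=1}^n|S(t_{i-1},t_i)|\Big\|_{16}\le\prod_{i=1}^nk(\tau_i),\qquad k(\tau)=C\sigma\,\tau^{-1/2}[\tau]^{-3/4}.\tag{2.7}$$

This holds in $P$, and in any admissible $Q$ provided $t_0\ge s_1$.

Divide the noise into cells

$$\Gamma=\{1/2\ell<q\le1/\ell\}\times[a,a+\ell),\qquad\ell=1,2,4,\dots,\quad a\in s_0+\ell\mathbb Z .$$

By (2.1), $I(\Gamma)\le C\sigma^2$ for every cell, whatever its size, and $I$ is additive. The contribution of a cell to $S(s,t)$ vanishes unless $a\le s$. At a fixed point it is Gaussian, with root mean square at most

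$$C\sigma\,\ell^{-3/2}e^{-cv/2},\qquad v=(t-a)/\ell.\tag{2.8}$$

Expand the product by assigning a cell to each factor, and apply (2.6) to the union of the assigned cells. This replaces the chain by a fixed path at a cost $C^n$. Different cells are now independent. By Hölder's inequality, $m$ factors sharing one cell contribute at most $C^m\sqrt{m!}$ times the product of their bounds (2.8).

The ordering of the heights removes the factorial. Number these $m$ factors in order, and put $x_i=\tau_i/\ell$. Their intervals are disjoint and lie above $a$, so $v_i\ge x_1+\dots+x_i$. Using $x\le Ce^{cx/4}$, we find

$$m!\prod_ix_i=\prod_i(m-i+1)x_i\le C^m\exp\Big(\frac c4\sum_iv_i\Big).$$

Thus $\sqrt{m!}$ costs at most $Cx_i^{-1/2}e^{cv_i/8}$ per factor.

In $Q$, assignments using only cells above $s_0$ obey the same bound, by the conditional form of (2.6). Any other assignment costs an extra factor $\Delta$. It contains a cell with $a<s_0$, for which $\ell v\ge t_0-s_0\ge\Delta^4$, so that $\Delta\le C\ell^{1/4}e^{cv/8}$.

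In all cases, then, each factor is bounded by $C\sigma\tau^{-1/2}\ell^{-3/4}e^{-cv/4}$. The allowed values of $v$ are at least $\tau/\ell$ and are spaced by one. Summing over them and over $\ell$ gives (2.7).

The kernel satisfies $\int k\le C\sigma$ and $k*k\le C\sigma k$. We choose $\sigma_0$ so that $\int k\le\frac12$ and $k*k\le\frac12k$. Iteration of (2.5) then converges:

$$J^F(s)=E_s\Big[\partial_sF+\int_s^\infty\partial_uF\;\Pi(s,u)\,du\Big],\qquad\|\Pi(s,u)\|_{16}\le2k(u-s).\tag{2.9}$$

Here $\Pi(s,u)$ is the sum over $n\ge1$ of $S(t_{n-1},t_n)\cdots S(t_0,t_1)$, integrated over $s=t_0<t_1<\dots<t_n=u$. The bound holds in $P$, and in $Q$ for $s\ge s_1$.

## 3. Loss of Memory along a Chain

### 3.1 Increments

Write $J_T$ for the response of $F=\mathbf r(T)$, and $J=J_L$. For $0\le s<T<T'$, Eq. (2.9) gives

$$\|J_T(s)-1\|_{16}\le C\sigma,\qquad\|J_T(s)-J_{T'}(s)\|_{16}\le C[T-s]^{-1/4}.\tag{3.1}$$

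For the increment $F=\mathbf r(t+R)-\mathbf r(t)$ we may take

$$f(s)=1_{[t,t+R]}(s)+2\int_t^{t+R}k(u-s)\,du ,$$

where $k$ vanishes for negative arguments. Then $f\le C$ and $\int f\le CR$. Since $EF=0$ by inversion symmetry, (2.4) yields, in $P$,

$$\|\mathbf r(t+R)-\mathbf r(t)\|_{16}^2\le CR\ln(2+R).\tag{3.2}$$

The same $f$, up to a constant, bounds in $L^8$ the response below $t$ of the matrix

$$F_{t,R}=(2D)^{-1/2}\,\big(\mathbf r(t+R)-\mathbf r(t)\big)\big(\mathbf B(t+1)-\mathbf B(t)\big)^{\mathsf T},\qquad R\ge1 .$$

For $s<t$ we have $f(s)\le C[R][t-s]^{-5/4}$, and hence $\int_sf(u)[u-s]^{-1}du\le C[R]/[t-s]$. The braces in (2.4) are therefore at most $C[R]^2/[t-s]^2$. For either functional, in $L^{16}$ and $L^8$ respectively, it follows that in $P$

$$\|E_sF-EF\|\le C[R]\,[t-s]^{-1/2}.\tag{3.3}$$

Now let $Q$ be admissible and $s_2\le s\le t\le t+R\le L$. Split each quantity at height $s_1$. The noise above $s_1$ obeys the estimates just derived, while the part $E_{s_1}F-EF$ is at most $\Delta$ times its size in $P$. Since $t-s_1\ge\frac12L^{1/2}$, we get in $Q$

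$$\|E_sF-EF\|\le C[R]\,[t-s]^{-1/3},\qquad\|\mathbf r(t+R)-\mathbf r(t)\|_{16}\le C[R]^{3/4}.\tag{3.4}$$

For the second bound, $E_{s_1}F$ is estimated by the geometric mean of (3.2) and (3.3), which is at most $C[R]^{3/4}L^{-1/8}(\ln L)^{1/4}$.

### 3.2 The Tilt Response

By (2.3) and the Itô isometry, for $s\le t$,

$$E_sF_{t,R}=\int_t^{t+1}E_sJ_{t+R}(u)\,du.\tag{3.5}$$

We first show that $m_R(t)=EF_{t,R}$ converges as $t\to\infty$. Take $t\ge1$ and $0\le h\le t$. Let $\Phi(\mathbf x)$ be the value of $E_hF_{t+h,R}$ for a chain restarted from $\mathbf x$ at height $h$. Then

$$E\Phi(\mathbf r(h))=m_R(t+h),\qquad E\Phi(\mathbf x)=m_R(t),\qquad\|\nabla\Phi(\mathbf x)\|_4\le CRt^{-5/4}$$

for each fixed $\mathbf x$, the last because $\nabla\Phi$ is a response.

Put $\mathbf r(0)=0$ and $\rho=t^{3/4}$. Morrey's inequality on the disc of radius $2|\mathbf x|$ gives

$$|\Phi(\mathbf x)-\Phi(0)|\le C|\mathbf x|^{1/2}\Big(1+\frac{|\mathbf x|}\rho\Big)\Big(\int\frac{|\nabla\Phi(\mathbf y)|^4\,d^2y}{(1+|\mathbf y|/\rho)^4}\Big)^{1/4}.$$

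Set $\mathbf x=\mathbf r(h)$, and use Hölder's inequality with $\|\mathbf r(h)\|_2\le C\rho$. We find $|m_R(t+h)-m_R(t)|\le CRt^{-1/2}$. Summing over successive doublings of $t$ shows that $m_R(t)$ is within $CR[t]^{-1/2}$ of a limit $m_R(\infty)$.

By (3.1) and (3.5), $m_R(\infty)$ is in turn within $CR^{-1/4}$ of a limit as $R\to\infty$. Isotropy makes this limit a scalar, which we call $\zeta$, and (3.1) gives $|\zeta-1|\le C\sigma$. We decrease $\sigma_0$ if necessary so that $\zeta\ge\frac12$.

Let $\bar J(t)=\int_t^{t+1}J(u)\,du$, for $0\le t\le L-1$. Choose $R$ to be the smaller of $L-t$ and $[\min(t-s,t)]^{4/15}$. Equations (3.1) and (3.3)–(3.5) combine to give

$$\|E_s\bar J(t)-\zeta\|_8\le C\big([t-s]^{-1/15}+[t]^{-1/15}+[L-t]^{-1/15}\big).\tag{3.6}$$

This holds for all $s\le t$ in $P$, and for $s_2\le s\le t$ in $Q$.

A small uniform tilt $\mathbf e$ of the director shifts the mean endpoint by $\int_0^LEJ(t)\mathbf e\,dt=\zeta L\mathbf e+o(L)$. This is the interpretation of $\zeta$ given in Section 1.2. A similar renormalization of the mean drift is known for compressible flows [14].

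If $K_1=\infty$, write $J(t)=\nabla\mathbf u(\mathbf r(t))$, where $\mathbf u(\mathbf x)=E_t\mathbf r(L)$ for a chain restarted from $\mathbf x$. The field $\nabla\mathbf u$ is statistically homogeneous with mean $1$. The flow (1.3) now preserves area. Averaging over starting points in a large box therefore shows that $\nabla\mathbf u$ has the same mean on the chain as at a fixed point. Hence $\zeta=1$.

## 4. Results for Correlation Functions

We decompose each chain into a martingale and a remainder:

$$\mathbf r_j(t)=\mathbf M_j(t)-\mathbf U_j(t),\qquad\mathbf M_j(t)=E_t\mathbf r_j(L).$$

### 4.1 The Martingale Part

Let $H_T=\int_0^TG_\tau\,d\tau$, and let $\mathcal K_s$ be the kernel in (2.3) for $F=\mathbf r(L)$. We write

$$\mathcal K_s=\zeta H_{L-s}(\mathbf r(s)-\cdot)+e_s ,\qquad 0\le s\le L,$$

and show that the error $e_s$ is bounded.

For $s+n\le t<s+n+1$, replace $G_{t-s}(\mathbf r(t)-\cdot)$ in (2.3) by $G_n(\mathbf r(s)-\cdot)$. By (2.2), the error is at most $C|J(t)|\,(1+|\mathbf r(t)-\mathbf r(s)|)\,[n]^{-2}$. The new kernel is $\mathcal F_s$-measurable, so its coefficient is $E_s\bar J(s+n)$, which we replace by $\zeta$. From (3.2), (3.4) and (3.6),

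$$\big\||e_s|_y\big\|_8\le C+C\sum_{0\le n<L-s}\Big\{[n]^{-5/4}+[n]^{-1}\big([n]^{-1/15}+[L-s-n]^{-1/15}\big)\Big\}\le C.\tag{4.1}$$

By (2.2), the scalar product of $H_T$ with $G_\tau$ or its derivatives obeys the same bounds as their norms. The scalar product of $e_s$ with $H_{L-s}(\mathbf r_j(s)-\cdot)$, for any chain $j$, is therefore also bounded in $L^8$.

The leading term is explicit. For two translates a distance $\mathbf x$ apart,

$$\begin{aligned}(H_T,H_T)_y&=\sum_a\frac{k_BT}{K_a}\int_{q\le1}\frac{d^2q}{(2\pi)^2}\,e^{i\mathbf q\cdot\mathbf x}P^a(\mathbf q)\frac{(1-e^{-c_aqT})^2}{q^2}\\&=\frac{\mathcal A}2\ln_+\!\Big(\frac T{1+|\mathbf x|}\Big)\mathbb 1+O(1),\end{aligned}$$

where $\ln_+=\max(\ln,0)$. The logarithm comes from $1/T<q<1/(1+|\mathbf x|)$, where $P^a$ averages to $\frac12\mathbb 1$. At larger $q$ the angular integral decays as $(q|\mathbf x|)^{-1/2}$.

The $\mathbf B_j$ add only the bounded term $2D\,\delta_{ij}JJ^{\mathsf T}$. The rate of quadratic covariation of $\mathbf M_i$ and $\mathbf M_j$ is thus

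$$\mathcal C_{ij}(s)=\frac{\zeta^2\mathcal A}2\,\ln_+\!\Big(\frac{L-s}{1+|\mathbf r_i(s)-\mathbf r_j(s)|}\Big)\mathbb 1+O(1).\tag{4.2}$$

The $O(1)$ term is bounded in $L^4$, for $0\le s\le L$ in $P$ and for $s\ge s_2$ in any admissible $Q$.

### 4.2 The Remainder

In this subsection all norms are in $P$. We show that the remainders of all chains are close to one Gaussian process,

$$\mathbf U(t)=\int_t^L\mathbf b^t(0,u)\,du .$$

Apply (2.3) to $F=\mathbf r_j(L)-\mathbf r_j(t)$, keeping the noise at heights $s<t$. The response at $u<t$ is at most $C[t-u]^{-1/4}$ by (3.1). By (2.4) it contributes $O(L^{1/4}\sqrt{\ln L})$.

The response at $u>t$ is $J(u)$. We compare $E_s[J(u)G_{u-s}(\mathbf r_j(u)-\cdot)]$ with $\zeta G_{u-s}(-\,\cdot)$, the kernel of $\zeta\mathbf U(t)$, over unit intervals of $u$ as before.

* Moving the argument to the origin costs $C[u-s]^{-1}\min\{1,(1+|\mathbf r_j(u)|)/[u-s]\}$, whose norm is at most $CL^{1/4}[u-s]^{-4/3}$.
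* Replacing the response by $\zeta$ costs $C[u-s]^{-1}([u-t]^{-1/15}+[L-u]^{-1/15})$, by (3.6).

Take the $L^2(ds)$ norm over $s<t$, which replaces $[u-s]^{-\alpha}$ by $C[u-t]^{1/2-\alpha}$, and then integrate over $u$. The two terms give $L^{5/12}$ and $L^{13/30}$, so

$$\|\mathbf U_j(t)-\zeta\mathbf U(t)\|_8\le CL^{13/30}.\tag{4.3}$$

From (2.2), $E|\mathbf U(t)|^2\le CL$. For $s<t$ we also have

$$\mathbf U(t)-\mathbf U(s)=\int_s^t\!\!\int(H_{L-u}-H_{t-u})(-\mathbf y)\,W(d^2y\,du)-\int_s^t\mathbf b^s(0,u)\,du ,$$

whose variance is at most $C(t-s)\ln(2+L/[t-s])$. The inequalities of Dudley and Borell [11] then imply

$$P\big(\sup_t|\mathbf U(t)|>x\sqrt L\big)\le Ce^{-x^2/C}.\tag{4.4}$$

The increments of $\mathbf r_j$, $\mathbf M_j$ and $\mathbf U$ are all at most $C\sqrt{|t-s|\ln L}$ in $L^8$. Use (4.3) on a grid of $L^{2/15}$ equally spaced points, and Kolmogorov's maximal estimate between them. Taking the maximum over the grid costs $L^{1/60}$, and so

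$$\big\|\sup_t|\mathbf U_j(t)-\zeta\mathbf U(t)|\big\|_8\le CL^{0.46}.\tag{4.5}$$

For one chain, $E|\Delta\mathbf r|^2=E|\mathbf U_1(0)|^2+\int_0^LE\,\mathrm{Tr}\,\mathcal C_{11}(s)\,ds$. The first term is $O(L)$, and inserting (4.2) in the second proves (1.4).

The same formula applies to two noninteracting chains started a distance $L^\alpha$ apart, with $\frac12<\alpha\le1$. By (3.2), their separation stays within a factor of two of $L^\alpha$, except with a probability which vanishes as a power of $L$. Hence

$$E\,\Delta\mathbf r_1\cdot\Delta\mathbf r_2=(1-\alpha)\,\zeta^2\mathcal A\,L\ln L+O(L).\tag{4.6}$$

## 5. Effects of Interactions

### 5.1 Separation of Two Chains

Let $Q$ be any admissible ensemble, which may vary with $L$, and set $\mathbf Y=\mathbf M_i-\mathbf M_j$ with $i\ne j$. By (4.5), in $Q$,

$$\big\|\sup_t|\mathbf Y-(\mathbf r_i-\mathbf r_j)|\big\|_8\le CL^{0.47}.\tag{5.1}$$

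Between $s_0$ and $s_2$ the martingales change by $O(\Delta L^{1/4}\sqrt{\ln L})$, which is negligible. Above $s_2$ their covariation rates are $O(\ln L)$.

We show that the chains are rarely much closer than $L^{1/2}$. Fix $0<\gamma\le1/50$ and put $\rho=L^{1/2-\gamma}$. Let $y=\mathbf e\cdot\mathbf Y$ be one component, with quadratic variation rate $\nu(u)$. Itô's formula for a function with second derivative $1_{[-2\rho,2\rho]}$ gives

$$E_Q\int_{s_2}^L1_{|y(u)|\le2\rho}\;\nu(u)\,du\le C\rho\sqrt{L\ln L}=o(L).\tag{5.2}$$

The noise $\mathbf B_i$ alone ensures that $\nu\ge2D|\mathbf e^{\mathsf T}J|^2$, where $J$ is the response of chain $i$. Let $\chi_s$ be the indicator of $|y(s)|\le\rho$, and put $t=s+L^{1/2}$. For $s_2\le s\le L-2L^{1/2}$, Jensen's inequality and (3.6) give

$$E_Q\Big[\chi_s\int_t^{t+1}|\mathbf e^{\mathsf T}J(u)|^2du\Big]\ge\zeta^2E_Q\chi_s-o(1).$$

The probability that $y$ moves by more than $\rho$ between $s$ and $t+1$ is $O(L^{1/2}\ln L/\rho^2)=o(1)$. Since $J$ is bounded in $L^4$, we may insert $1_{|y(u)|\le2\rho}$ on the left at a cost $o(1)$. Integrating over $s$ and using (5.2), we find $\int E_Q\chi_s\,ds=o(L)$.

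Conversely, if $|\mathbf Y(s_0)|\le L^{1/2+o(1)}$, Doob's inequality keeps $|\mathbf Y|$ below $L^{1/2+\gamma}$ with probability tending to one. Since $\gamma$ is arbitrary, (5.1) shows that $\ln(1+|\mathbf r_i-\mathbf r_j|)/\ln L\to\frac12$, outside a vanishing fraction of heights. On this event (4.2) therefore gives, in $Q$-probability,

$$\frac1{L\ln L}\int_{s_2}^L\Big|\mathcal C_{ij}(s)-\frac{\zeta^2\mathcal A}4(1+\delta_{ij})\ln L\;\mathbb 1\Big|\,ds\to0.\tag{5.3}$$

Continuous martingales whose covariations converge in probability to linear functions converge to Brownian motions with those covariances [15]. Thus, conditionally on $\mathcal F_{s_0}$, the rescaled increments of the $\mathbf M_j$ above $s_0$ converge to those of the right side of (1.5).

### 5.2 The Partition Function

Let $\eta(L)$ be the largest probability, over admissible ensembles with $s_0=L/4$, that some pair comes within the range of $V$ between heights $L/2$ and $L$. It depends on the range of $V$ but not on its strength. We claim that $\eta(L)\to0$.

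If $|\mathbf Y(s_0)|>\sqrt L\ln L$, Doob's inequality and (5.1) keep the pair apart with probability tending to one. Otherwise, by Section 5.1, the rescaled increments of $\mathbf r_i-\mathbf r_j$ converge conditionally to a planar Brownian motion. The probability that such a motion comes within $\epsilon$ of a given point at times in $[\frac14,\frac34]$ vanishes with $\epsilon$, uniformly in the point. This proves the claim.

Let $Q_T=w_TP/Z(T)$, which is admissible if $Z(T)\ge L^{-1/100}$. Because $V\ge0$, whenever $Q_{L/4}$ is admissible we have

$$Z(L/2)-Z(L)\le\eta(L)\,Z(L/4).\tag{5.4}$$

Put $z_n=Z(2^n)$ and $\theta=2^{-1/100}$. Choose $n_0$ so that $2\eta(2^n)\le1-\theta$ for all $n\ge n_0$. Suppose that for some $n\ge n_0$

$$z_{n-1}\ge\theta z_{n-2},\qquad z_{n-2}\ge\theta^n.\tag{5.5}$$

Then (5.4) gives $z_n/z_{n-1}\ge1-2\eta(2^n)\ge\theta$, so (5.5) holds at $n+1$ as well. By induction, $z_n/z_{n-1}\to1$.

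For the weakened potential $V/m$, condition (5.5) holds at $n_0$ once $m$ is large. Hence $Z_{V/m}(L)=L^{-o(1)}$. Jensen's inequality gives $Z_V\ge(Z_{V/m})^m$, so $Z_V(L)=L^{-o(1)}$ too. This forces (5.5) to hold for $V$ itself at some large $n$.

Since $Z$ is monotone, we conclude that for a repulsion of any strength

$$Z(L)=L^{-o(1)},\qquad\frac{Z(\epsilon L)}{Z(L)}\to1\ \text{ for fixed }\epsilon>0,\qquad\frac{Z(T)}{Z(L)}\le C\Big(\frac LT\Big)^{1/4}\ \text{ for }1\le T\le L.\tag{5.6}$$

### 5.3 The Scaling Limit

We can now work in the interacting ensemble. Its density with respect to $P$ is at most $L^{o(1)}$. By (4.4) and (4.5), $\sup_t|\mathbf U_j(t)|$ is therefore $o(\sqrt{L\ln L})$ in $L^4$, and it suffices to treat the $\mathbf M_j$.

By (5.6), the interacting ensemble differs from $Q_{\epsilon L}$ by $o(1)$ in total variation. The ensemble $Q_{\epsilon L}$ is admissible. Its density is also $L^{o(1)}$, so $|\mathbf Y(\epsilon L)|\le L^{1/2+o(1)}$ in probability. Section 5.1 then gives the limit (1.5) for the increments above $\epsilon L$.

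It remains to bound the initial segment. For $T\ge L^{3/4}$, Burkholder's inequality in $Q_T$ bounds the largest excursion of $\mathbf M_j$ on $[T,2T]$ by $C\sqrt{T\ln L}$ in $L^4$. Passing to the interacting ensemble multiplies this by at most $(Z(T)/Z(L))^{1/4}\le C(L/T)^{1/16}$. Heights below $2L^{3/4}$ contribute $L^{3/8+o(1)}$, by direct comparison with $P$. Summing over $T=\epsilon L/2,\ \epsilon L/4,\dots$, we obtain

$$\Big\langle\sup_{t\le\epsilon L}|\mathbf M_j(t)-\mathbf M_j(0)|^4\Big\rangle^{1/4}\le\big(C\epsilon^{7/16}+o(1)\big)\sqrt{L\ln L}.\tag{5.7}$$

Letting $\epsilon\to0$ proves (1.5). The case $\epsilon=1$ bounds the fourth moments, so the second moments converge as well.

## 6. Comparison with the Renormalization Group

This section interprets the result and is not part of the proof.

A director mode of wavevector $q$ decorrelates over a height of order $1/q$. All modes with $1/L<q<1$ therefore contribute to the wandering, equally on a logarithmic scale. Modes with $q>L^{-1/2}$ vary across the region explored by the chains and push them independently, producing the $\boldsymbol\beta_j$ in (1.5). Modes with $1/L<q<L^{-1/2}$ carry all of the chains together, producing $\boldsymbol\beta_0$.

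The flow in [2] is stopped at $\ell^*\simeq\frac12\ln L$, when only the first group has been eliminated. The remaining correction is then dropped because the coupling has become small, $\bar\lambda_1^2(\ell^*)\simeq8\pi/\ell^*$. However, the recursion relations of [2] also give $(K_a/K_3)^{1/2}\sim e^{\ell}$, up to powers of $\ell$. The first-order correction to $D$ at the matching scale is consequently

$$\frac{\delta D}D\simeq\frac{\bar\lambda_1^2(\ell^*)}{8\pi}\int_{e^{-\ell^*}}^1\frac{dq}q\ \longrightarrow\ 1 .$$

Keeping this term doubles the amplitude. The bend constant, which drops out of the one-loop flow, is thus dangerously irrelevant. According to (1.5), the amplitude $\mathcal A/2$ of [2] describes, up to the factor $\zeta^2$, the wandering of a chain about the center of a large bundle.

## Appendix. A Splay-Free Solvent at Arbitrary Coupling

For $K_1=\infty$ and one chain, the standard resolvent method [16] gives the leading amplitude with no restriction on $\sigma$. The director seen from the chain is now a stationary Markov process with the Gaussian law. For a mean-zero function $f$ of such a process,

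$$E\Big|\int_0^Lf\,dt\Big|^2\le CL\,(f,\mathcal S^{-1}f),$$

where $-\mathcal S$ is the symmetric part of the generator ([16], Chapter 2). Here $\mathcal S$ dominates the operator which multiplies a Wick product of modes by $c_2\sum_iq_i$.

Put $\boldsymbol\Phi=(L^{-1}+c_2|\nabla|)^{-1}\mathbf b$. Itô's formula along the chain gives

$$\int_0^L\mathbf b\,dt=\mathbf m-\boldsymbol\Phi\Big|_0^L+\frac1L\int_0^L\boldsymbol\Phi\,dt+\sqrt{2D}\int_0^L\nabla\boldsymbol\Phi\,d\mathbf B+\int_0^L\big(D\nabla^2\boldsymbol\Phi+\mathbf b\cdot\nabla\boldsymbol\Phi\big)dt ,$$

where $\mathbf m$ is the martingale driven by $W$. Its variance is

$$L\sigma^2\int_{q\le1}\frac{d^2q}{(2\pi)^2}\,\frac1{(L^{-1}+c_2q)^2}=\mathcal AL\ln L+O(L).$$

The next three terms have variance $O(L)$, because $E|\boldsymbol\Phi|^2\le CL$ and $E|\nabla\boldsymbol\Phi|^2\le C$. The last integrand has mean zero. For its two parts, $(f,\mathcal S^{-1}f)$ is bounded by multiples of $\int d^2q$ and $\iint d^2q\,d^2q'/[qq'(q+q')]$, both finite. Hence, for all $g$, $K_2$ and $K_3$,

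$$\langle|\Delta\mathbf r|^2\rangle=\frac{k_BT}{2\pi K_2}\,L\ln L+O\big(L\sqrt{\ln L}\big).$$
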